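\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\Jc}{J_N^{\rm c}}
\newcommand{\Jd}{J_N^{\rm d}}
\allowdisplaybreaks
\begin{document}

\title{Decentralized Stabilization and Optimal Control of Finite Mean-field Populations: Sharp Rates in the Discrete-time Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how well $N$ agents with mean-field coupled linear dynamics, multiplicative noise and additive Gaussian noise can be controlled over an infinite horizon when each agent sees only its own state. Under the controller of the limit model, fluctuations of the empirical mean are governed by a matrix $F$. This matrix can be unstable although the limit model is stabilized, and the average cost is then infinite for every $N$. Firstly, we show that large populations are nevertheless stabilizable by local feedback exactly when the limit model is stabilizable. Secondly, we show that the optimal decentralized average cost then converges to the mean-field optimum, and we find the rate. Let $\rho$ be the spectral radius of $F$. The gap is $O(1/N)$ if $\rho<1$. It has exact order $N^{-1/2-1/(4d)}$ if $\rho=1$, where $d$ is the size of the largest Jordan block on the unit circle, and exact order $1/\log N$ if $\rho>1$. The lower bounds hold for all strategies, including nonlinear, asymmetric and randomized ones with unlimited memory. For additive noise and one unstable mode we also identify the leading constant and show that periodic linear strategies attain it. The main tool is a pathwise information inequality for two copies of the population.
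\end{abstract}

\section{Introduction}

Mean-field linear-quadratic (LQ) control replaces a population of $N$ interacting agents by one agent whose dynamics and cost contain expectations. This limit problem is well understood. The continuous-time case was treated in \cite{yong,hly} and the discrete-time case in \cite{eln,nel}. Zhang and Qi \cite{zq} proved that a discrete-time mean-field system with multiplicative noise is stabilizable if and only if a coupled algebraic Riccati equation (ARE) has a suitable solution. The optimal controller is then $u_k=Kx_k+\bar KEx_k$.

Such a controller is useful because $Ex_k$ can be computed in advance, so that each agent needs only its own state. Asymptotic optimality of decentralized laws of this type goes back to \cite{hcm}. Losses of order $1/N$ per agent were obtained in \cite{am,hy}, and sharp finite horizon bounds for convex costs in \cite{jl}. For the infinite horizon, \cite{wzz,wz} studied when the law derived from the limit stabilizes the finite population. Average costs were considered in \cite{sy} for uncoupled dynamics and in \cite{bk} under ergodicity assumptions. Recently, \cite{bj} proved convergence uniformly in time for centralized LQ control.

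However, the limit model does not see a basic obstruction. The empirical mean differs from its expectation by a fluctuation of size $N^{-1/2}$, and the precomputed term $\bar KEx_k$ does not react to it. The fluctuation is propagated by
\begin{equation}\label{F}
F=A+\bar A+(B+\bar B)K,
\end{equation}
and the ARE does not make $F$ stable. A stability condition on the analogous matrix is accordingly part of the criteria in \cite{wzz}. When $F$ is not stable, two questions have, to our knowledge, remained unanswered. Firstly, can the population be stabilized at all with local information? Secondly, is the mean-field optimum still the limit of the decentralized optima, and at what rate? The second question is difficult because the information pattern is nonclassical. Agents can signal through the mean, so one may not restrict attention to linear strategies \cite{wit}.

This paper answers both questions for the model of \cite{zq} with additive Gaussian noise and the long-run average cost. Theorem~\ref{thm:stab} shows that the ARE alone decides decentralized stabilizability. Theorem~\ref{thm:rate}, the main result, shows that the gap to the mean-field optimum tends to zero in all cases, but that the familiar order $1/N$ holds only when $F$ is stable. Otherwise the exact order is a fractional power of $1/N$ or $1/\log N$. Theorem~\ref{thm:const} gives the constant in the logarithmic law for additive noise and one unstable mode. Corollary~\ref{cor:delay} finds the critical delay at which communication ceases to improve the logarithmic order.

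Some ingredients have classical origins. Time-varying gains are known to help in decentralized and simultaneous stabilization \cite{andmoore,kpt}, and small gains are known to stabilize marginal modes \cite{lin}. Noise of size $N^{-1/2}$ leaves an unstable equilibrium in a time of order $\log N$ \cite{kifer}. The lower bounds rest on Lemma~\ref{lem:two}, which combines the symmetrization of self-normalized sums \cite{efron} with a change of measure that merges two copies of the population.

Section II treats stabilization and Section III treats optimal control. Section IV gives examples and Section V concludes. The proofs are in the appendices.

\textbf{Notations and definitions}: A prime denotes transposition, and $|x|_X^2=x'Xx$. A matrix is stable if its spectral radius is below one. For a family $a^1,\dots,a^N$ indexed by the agents, $\bar a=\av a=N^{-1}\sum_ia^i$ and $\tilde a^i=a^i-\bar a$. For coefficient matrices, $\hat A=A+\bar A$, $\hat B=B+\bar B$, and so on. For a nonnegative process, $\cA(f)=\limsup_{M\to\infty}M^{-1}\sum_{k<M}Ef_k$. The letter $c$ denotes positive constants that do not depend on $N$, on the strategy or on the initial states. We write $a_N\asymp b_N$ if $b_N/c\le a_N\le cb_N$ for all large $N$. The symbols $O_P$ and $o_P$ denote orders in probability as $N\to\infty$.

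\section{Decentralized Stabilization of the Population}

\subsection{Problem Formulation and Preliminaries}
\subsubsection{Problem Formulation}

Agent $i\in\{1,\dots,N\}$ has state $x^i_k\in\mathbb R^n$ and control $u^i_k\in\mathbb R^m$, with
\begin{equation}\label{sys}
\begin{aligned}
x^i_{k+1}&=Ax^i_k+\bar A\bar x_k+Bu^i_k+\bar B\bar u_k+\eta^i_k,\\
\eta^i_k&=(Cx^i_k+\bar C\bar x_k+Du^i_k+\bar D\bar u_k)w^i_k+v^i_k.
\end{aligned}
\end{equation}
The average cost per agent is
\begin{equation}\label{cost}
J_N=\cA(\ell),\qquad
\ell_k=\av{|x_k|_Q^2+|u_k|_R^2}+\bar x_k'\bar Q\bar x_k+\bar u_k'\bar R\bar u_k.
\end{equation}
The agents may use a random seed $\vartheta$, which covers both common and private randomization.

\begin{assumption}\label{as:noise}
The scalars $w^i_k$ are identically distributed, with mean zero, variance $\sigma^2$ and finite fourth moment. The vectors $v^i_k$ are centered Gaussian with covariance $W>0$. All these noises are mutually independent, and independent of the seed and the initial states. The initial states are square integrable.
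\end{assumption}

\begin{assumption}\label{as:weights}
The matrices $Q$, $\hat Q$, $R$ and $\hat R$ are positive definite.
\end{assumption}

Both assumptions are in force throughout. Let $\cF_k$ be generated by the seed, the initial states and the noises before time $k$.

\begin{definition}
A strategy is centralized if each $u^i_k$ is square integrable and $\cF_k$-measurable. It is decentralized if, in addition, $u^i_k=\gamma^i_k(\vartheta,x^i_0,\dots,x^i_k)$ for measurable maps $\gamma^i_k$. The infima of $J_N$ over these two classes are denoted by $\Jc$ and $\Jd$.
\end{definition}

By Assumption~\ref{as:weights}, $\ell_k$ is comparable to $\av{|x_k|^2+|u_k|^2}$. Stabilization uniformly in $N$ can therefore be posed as follows.

\begin{problem}\label{p1}
Determine when $\limsup_{N\to\infty}\Jd<\infty$, and construct a decentralized strategy whose cost stays bounded as $N\to\infty$.
\end{problem}

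\subsubsection{Preliminaries}

The \emph{limit system} is obtained from \eqref{sys} by replacing $\bar x_k,\bar u_k$ with $Ex_k,Eu_k$ and removing $v_k$. Its coupled ARE is
\begin{align}
P&=Q+A'PA+\sigma^2C'PC-K'\Upsilon_1K,\label{are1}\\
\Pi&=\hat Q+\hat A'\Pi\hat A+\sigma^2\hat C'P\hat C-\hat K'\Upsilon_2\hat K,\label{are2}
\end{align}
where
\begin{align*}
\Upsilon_1&=R+B'PB+\sigma^2D'PD,&K&=-\Upsilon_1^{-1}(B'PA+\sigma^2D'PC),\\
\Upsilon_2&=\hat R+\hat B'\Pi\hat B+\sigma^2\hat D'P\hat D,&\hat K&=-\Upsilon_2^{-1}(\hat B'\Pi\hat A+\sigma^2\hat D'P\hat C).
\end{align*}
We use the following case of \cite[Theorem 4]{zq}, where $\Pi$ is written $P+\bar P$. Under Assumption~\ref{as:weights}, the limit system is mean square stabilizable by a controller linear in $x_k$ and $Ex_k$ if and only if \eqref{are1}--\eqref{are2} has a solution with $P>0$ and $\Pi>0$. This solution is unique.

When it exists, define $F$ by \eqref{F}, let $\rho$ be its spectral radius, and put
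\[
\bar K=\hat K-K,\qquad F_c=F+\hat B\bar K,\qquad J_\infty=\tr(PW).
\]
The ARE gives
\begin{equation}\label{lyap}
P\ge Q+(A+BK)'P(A+BK)+\sigma^2(C+DK)'P(C+DK),\qquad \Pi\ge\hat Q+F_c'\Pi F_c.
\end{equation}
Hence $A+BK$ and $F_c$ are stable. In terms of $e^i_k=u^i_k-Kx^i_k$, system \eqref{sys} becomes
\begin{equation}\label{split}
\bar x_{k+1}=F\bar x_k+\hat B\bar e_k+\bar\eta_k,\qquad
\tilde x^i_{k+1}=(A+BK)\tilde x^i_k+B\tilde e^i_k+\tilde\eta^i_k.
\end{equation}
The cost in excess of $J_\infty$ is measured by
\[
g_k=\av{|\tilde e_k|_{\Upsilon_1}^2}+|\bar e_k-\bar K\bar x_k|_{\Upsilon_2}^2.
\]

\begin{lemma}\label{lem:cost}
Suppose that the limit system is stabilizable. There is a constant $c$ such that every centralized strategy has the following properties.

1) If $r\ge0$, $r+1/N\le1/c$ and
\begin{equation}\label{rcond}
\sum_{k<M}Eg_k\le r\sum_{k<M}(1+E\ell_k)+O(1)\qquad(M\to\infty),
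\end{equation}
then $J_N\le J_\infty+c(r+1/N)$.

2) If $J_N\le J_\infty+1$, then
\[
|J_N-J_\infty-\cA(g)|\le c/N,\qquad
\cA\big(\av{|e|^2}+|\bar x|^2\big)\le c\,(\cA(g)+1/N).
\]
\end{lemma}
\begin{proof}See Appendix A.\end{proof}

The centralized controller $u^i_k=Kx^i_k+\bar K\bar x_k$ has $g_k=0$. Lemma~\ref{lem:cost} thus gives
\begin{equation}\label{central}
\Jc=J_\infty+O(1/N),
\end{equation}
and we call $J_\infty$ the mean-field optimum.

\begin{remark}\label{rem:fail}
The controller of the limit model uses a deterministic sequence $e^i_k=\bar KEx_k$. If $\rho\ge1$, take a left eigenvector $\varphi$ of $F$ whose eigenvalue has modulus $\rho$. By \eqref{split}, the variance of $\varphi\bar x_k$ grows by at least $\varphi W\varphi^*/N$ at each step. This controller therefore has $J_N=\infty$ for every $N$.
\end{remark}

\subsection{Solution to Problem \ref{p1}}

\begin{theorem}\label{thm:stab}
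The following statements are equivalent.

1) The limit system is mean square stabilizable.

2) $\liminf_{N\to\infty}\Jc<\infty$.

3) There is a periodic sequence of gains $K_k$, independent of $N$, such that $u^i_k=K_kx^i_k$ gives $\limsup_{N\to\infty}J_N<\infty$.

In this case, let $S$ be the spectral projection of $F$ for the eigenvalues of modulus at least one. There is a matrix $L=LS$ with $S(F+\hat BL)^n=0$, and for every sufficiently large period $T$ one may take
\begin{equation}\label{burst}
K_k=\begin{cases}K+L,& k\bmod T<n,\\ K,&\text{otherwise}.\end{cases}
\end{equation}
\end{theorem}
\begin{proof}See Appendix B.\end{proof}

\begin{remark}\label{rem:nonoise}
A short burst of the gain $K+L$ removes the unstable part of the mean. It may excite the individual states, which recover during the rest of the period. If the additive noise is removed, as in \cite{zq}, the same controller gives $\sum_kE\ell_k<\infty$ for all large $N$ (see Appendix B).
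\end{remark}

\section{Infinite Horizon Decentralized Optimal Control}

\subsection{Problem Formulation}

In this section the limit system is assumed to be stabilizable.

\begin{problem}\label{p2}
Decide whether $\Jd\to J_\infty$, find the order of the gap, and construct strategies that attain this order.
\end{problem}

\subsection{An Inequality for Two Copies}

Fix a decentralized strategy and a time $t$. Run two copies of \eqref{sys}, labelled $+$ and $-$. They share the seed, the initial states and all noises before time $t$, and they use independent noises from time $t$ on. Write $\delta a=a^+-a^-$ for any quantity $a$. The population acts on an agent only through
\[
h_k=\bar A\bar x_k+\bar B\bar u_k,\qquad f_k=\bar C\bar x_k+\bar D\bar u_k.
\]
The ability of a typical agent to distinguish the copies by time $k$ is measured by
\begin{equation}\label{info}
I_k=\frac1{2N}\sum_{l=t}^{k-1}\sum_{i=1}^N\sum_{\pm}\big|\delta h_l+\delta f_l\,w^{i,\pm}_l\big|_{W^{-1}}^2.
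\end{equation}

\begin{lemma}\label{lem:two}
Let $k\ge t$ and $\varepsilon>0$. For each $i$, let $\psi^i$ be a measurable function of $x^i_t,\dots,x^i_k$ and of $\cF_t$-measurable data, with values in a Euclidean space common to all agents. Then there is a random variable $\zeta\ge0$ such that, almost surely,
\begin{equation}\label{two}
|\delta\bar\psi|^2\le\tfrac12\av{|\delta\psi|^2}\Big((1+\varepsilon)I_k+\frac\zeta N\Big),
\end{equation}
and $E\zeta$ is bounded by a constant that depends only on $\varepsilon$.
\end{lemma}
\begin{proof}See Appendix C.\end{proof}

\begin{remark}
Inequality \eqref{two} has the form of a Cram\'er--Rao or Chapman--Robbins bound \cite{cr}: the average action can respond to a weak signal only if the individual actions are noisy. Here, however, the signal is produced by the agents themselves and depends on their own noises. The inequality holds path by path, down to the scale $N^{-1/2}$, without any regularity of the strategy.
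\end{remark}

\subsection{Solution to Problem \ref{p2}}

\begin{theorem}\label{thm:rate}
If the limit system is stabilizable, then $\Jd\to J_\infty$. More precisely:

1) If $\rho<1$, then $\Jd-J_\infty=O(1/N)$.

2) If $\rho=1$ and $d$ is the largest size of a Jordan block of $F$ with eigenvalue on the unit circle, then
\[
\Jd-J_\infty\asymp N^{-\frac12-\frac1{4d}}.
\]

3) If $\rho>1$, then
\[
\Jd-J_\infty\asymp\frac1{\log N}.
\]
These orders are attained by linear strategies that are the same for all agents: the gain $K$ in case 1), the time-invariant filter \eqref{filter} in case 2), and the gains \eqref{burst} with $T$ proportional to $\log N$ in case 3).
\end{theorem}
\begin{proof}See Appendix D.\end{proof}

\begin{remark}
By \eqref{central}, the same orders hold for the price of decentralization $\Jd-\Jc$. Case 1) is the regime of the earlier literature and is included for completeness.
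\end{remark}

\begin{remark}
The rates have a simple interpretation. If $\rho>1$, a fluctuation of size $N^{-1/2}$ reaches size one in about
\[
T_*=\frac{\log N}{2\log\rho}
\]
steps. Removing it costs an amount of order one per agent, however small it still is. If $\rho=1$, corrections on a time scale $T$ cost $T^{-2d-1}$ per step, and the remaining fluctuation costs $T^{2d-1}/N$. The two balance at $T=N^{1/(4d)}$.
\end{remark}

We next identify the constant in case 3) under a further assumption. It holds for every scalar system with additive noise only and $\rho>1$.

\begin{assumption}\label{as:one}
$C,\bar C,D,\bar D$ vanish. Counted with multiplicity, $F$ has exactly one eigenvalue $\lambda$ of modulus at least one, and $|\lambda|>1$.
\end{assumption}

Let $p\ne0$ satisfy $Fp=\lambda p$, and put $H=\bar A+\bar BK$. Since $F-H=A+BK$ is stable, $Hp\ne0$.

\begin{definition}
A design is a sequence $\nu^\circ_k\in\mathbb R^m$ with $\nu^\circ_0=0$, together with
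\[
\xi^\circ_0=p,\qquad \xi^\circ_{k+1}=F\xi^\circ_k+\hat B\nu^\circ_k,\qquad
h^\circ_k=H\xi^\circ_k+\bar B\nu^\circ_k,\qquad I^\circ_k=\sum_{l<k}|h^\circ_l|_{W^{-1}}^2.
\]
Its energy up to time $\tau$, and the least energy needed to reach zero, are
\begin{equation}\label{kappa}
\cE_\tau=\sum_{k=1}^{\tau-1}\frac{|\nu^\circ_k|_{\Upsilon_1}^2}{I^\circ_k},\qquad
\kappa=\inf\{\cE_\tau:\ \xi^\circ_\tau=0\}.
\end{equation}
The infimum is over all designs and all finite $\tau$.
\end{definition}

Thus $\kappa$ is the value of a deterministic control problem. It does not depend on $N$ or on the normalization of $p$.

\begin{theorem}\label{thm:const}
Under Assumption~\ref{as:one}, $0<\kappa<\infty$ and
\[
\Jd=J_\infty+\frac{2\kappa\log\rho+o(1)}{\log N}.
\]
The same formula holds if the infimum is restricted to periodic linear strategies that are the same for all agents.
\end{theorem}
\begin{proof}See Appendix E.\end{proof}

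The time $T_*$ is also the critical delay for communication. Assumption~\ref{as:one} is not needed here.

\begin{corollary}\label{cor:delay}
Let $\rho>1$ and $0<\varepsilon<1$. Suppose that at each time $k\ge\tau_N$ every agent also knows $\cF_{k-\tau_N}$. If $\tau_N\le(1-\varepsilon)T_*$, the optimal gap to $J_\infty$ is $O(N^{-\varepsilon/2})$. If $\tau_N\ge(1+\varepsilon)T_*$, it is still of exact order $1/\log N$.
\end{corollary}
\begin{proof}See Appendix F.\end{proof}

\section{Numerical Examples}

\subsection{The Additive Noise Case}
Consider $x^i_{k+1}=a\bar x_k+u^i_k+v^i_k$ with $Q=R=W=1$ and $\bar Q=\bar R=0$. The limit system is stabilizable for every real $a$, and
\[
P=1,\qquad K=0,\qquad \Upsilon_1=2,\qquad J_\infty=1,\qquad F=H=a.
\]
The gap $\Jd-1$ is $O(1/N)$ for $|a|<1$, has exact order $N^{-3/4}$ for $|a|=1$, and is asymptotic to $2\kappa\log|a|/\log N$ for $|a|>1$. A design that waits for a long time and then cancels the state in one step shows that $\kappa\le2(a^2-1)$.

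For $N\ge2$, a constant gain $u^i_k=Lx^i_k$ has finite cost only if $|L|<1$ and $|a+L|<1$. No such gain exists when $|a|\ge2$. In the vector version of this example $F=\bar A$, so every value of $d$ occurs.

\subsection{The Multiplicative Noise Case}
Take the stabilizable example of \cite[Section IV-B]{zq}:
\begin{gather*}
A=1.1,\quad B=0.4,\quad\bar B=0.1,\quad C=0.9,\quad\bar C=0.5,\quad D=0.8,\quad\bar D=0.2,\\
Q=2,\qquad\bar Q=R=\bar R=\sigma^2=1.
\end{gather*}
Add noise with $W=1$ and let $\bar A$ vary. Equation \eqref{are1} does not involve $\bar A$ and gives $P\approx5.619$ and $K\approx-1.186$. Since $\hat B\ne0$, the limit system is stabilizable for all $\bar A$, and $F\approx\bar A+0.507$.

The value $\bar A=0.2$ used in \cite{zq} falls under case 1). For $\bar A=0.6$, the controller of the limit model has infinite cost in every finite population, while the best decentralized cost exceeds $J_\infty\approx5.619$ by an amount of order $1/\log N$.

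\section{Conclusion}

The coupled ARE of the limit model decides whether large populations can be stabilized with local information, and it gives the limit of their optimal average cost. The speed of convergence is decided by the matrix $F$. The gap is $O(1/N)$ in the stable case, of order $N^{-1/2-1/(4d)}$ in the marginal case, and of order $1/\log N$ in the unstable case. No form of signalling improves the last two orders.

The lower bounds use the nondegenerate Gaussian noise, and we make no claim about singular $W$. The leading constants remain open in the marginal case, for several unstable modes, and for multiplicative noise.

\appendices

\section{Proof of Lemma \ref{lem:cost}}

\begin{proof}
Let $z^i_k$ be the coefficient of $w^i_k$ in \eqref{sys}. Given $\cF_k$, the vectors $\eta^i_k$ are independent and centered, with covariances $W+\sigma^2z^i_k(z^i_k)'$. For symmetric $X$, put $\Theta_k(X)=\tr(XW)+\sigma^2\av{z_k'Xz_k}$. Then
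\begin{equation}\label{cov}
E[\bar\eta_k'X\bar\eta_k\mid\cF_k]=\tfrac1N\Theta_k(X),\qquad
E[\av{\tilde\eta_k'X\tilde\eta_k}\mid\cF_k]=\big(1-\tfrac1N\big)\Theta_k(X).
\end{equation}
Since $\av{|z_k|^2}\le c\ell_k$,
\begin{equation}\label{noise}
E|\bar\eta_k|^2\le\frac cN(1+E\ell_k),\qquad E\av{|\tilde\eta_k|^2}\le c(1+E\ell_k).
\end{equation}

Let $V_k=\av{|\tilde x_k|_P^2}+|\bar x_k|_\Pi^2$. By \eqref{cov},
\begin{align*}
E[V_{k+1}\mid\cF_k]={}&\av{|A\tilde x_k+B\tilde u_k|_P^2+\sigma^2|C\tilde x_k+D\tilde u_k|_P^2}\\
&+|\hat A\bar x_k+\hat B\bar u_k|_\Pi^2+\sigma^2|\hat C\bar x_k+\hat D\bar u_k|_P^2+J_\infty+\tfrac1N\Theta_k(\Pi-P).
\end{align*}
Add $\ell_k=\av{|\tilde x_k|_Q^2+|\tilde u_k|_R^2}+|\bar x_k|_{\hat Q}^2+|\bar u_k|_{\hat R}^2$ and complete the squares using the ARE. This gives
\begin{equation}\label{ident}
E\ell_k+EV_{k+1}-EV_k=J_\infty+Eg_k+\tfrac1NE\Theta_k(\Pi-P).
\end{equation}
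The last term is at most $c(1+E\ell_k)/N$ in absolute value.

1) Sum \eqref{ident} and use $V_M\ge0$ and \eqref{rcond}. We obtain
\[
\sum_{k<M}E\ell_k\le MJ_\infty+(r+c/N)\sum_{k<M}(1+E\ell_k)+O(1).
\]
When $r+c/N\le1/2$, the terms $E\ell_k$ on the right can be absorbed on the left, and the claim follows.

2) The same summation gives $J_N\le J_\infty+\cA(g)+c/N$. Conversely, fix $a\in(0,1)$. Since $V_k\le c\ell_k$, for each large $M$ there is $M_1\in[M,(1+a)M]$ with $EV_{M_1}\le c/a$. Summing \eqref{ident} over $k<M_1$ and using $g_k\ge0$ gives
\[
\cA(g)\le(1+a)(J_N-J_\infty+c/N).
\]
Letting $a\to0$ proves the first estimate. Next,
\[
\bar x_{k+1}=F_c\bar x_k+\hat B(\bar e_k-\bar K\bar x_k)+\bar\eta_k.
\]
As $F_c$ is stable, \eqref{noise} yields $\cA(|\bar x|^2)\le c(\cA(g)+1/N)$. Finally, $\av{|e_k|^2}\le c(g_k+|\bar x_k|^2)$.
\end{proof}

\section{Proof of Theorem \ref{thm:stab}}

\begin{proof}
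Statement 3) clearly implies 2).

``2) implies 1)'': Suppose $\varphi\hat A=\lambda\varphi$ and $\varphi\hat B=0$, with $\varphi\ne0$ and $|\lambda|\ge1$. Then $E|\varphi\bar x_k|^2\ge k\varphi W\varphi^*/N$ under every strategy, so the cost is infinite. Hence $(\hat A,\hat B)$ is stabilizable.

Let $P^N_j$ be the $j$th iterate, starting from zero, of the right side of \eqref{are1} with $\sigma^2$ replaced by $(1-1/N)\sigma^2$. These iterates increase with $j$. Fix $j$ and put $U_k=E\av{|\tilde x_k|^2_{P^N_j}}$. We use \eqref{cov}, discard the nonnegative terms in $\bar x_k,\bar u_k$, minimize over each $\tilde u^i_k$, and use $P^N_{j+1}\ge P^N_j$. The result is
\[
E\ell_k+U_{k+1}\ge U_k+(1-1/N)\tr(P^N_jW).
\]
For a strategy of finite cost, $U_k$ is bounded along a subsequence. Summation therefore gives $\Jc\ge(1-1/N)\tr(P^N_jW)$.

Letting $N\to\infty$ shows that the iterates $P_j$ of \eqref{are1} satisfy $\tr(P_jW)\le\liminf_N\Jc$. They increase to a solution $P\ge Q>0$. Equation \eqref{are2} is now the ordinary ARE of the stabilizable pair $(\hat A,\hat B)$ with the positive definite stage cost $|x|_{\hat Q}^2+|u|_{\hat R}^2+\sigma^2|\hat Cx+\hat Du|_P^2$. It has a solution $\Pi>0$.

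``1) implies 3)'': Since $F_c$ is stable, the pair $(F,S\hat B)$ is controllable on the range of $S$. Choose $L=LS$ so that $F+S\hat BL$ is nilpotent on that range. Since $S(F+\hat BL)=(F+S\hat BL)S$, we have $S(F+\hat BL)^n=0$.

Apply \eqref{burst} with $T>n$. In what follows, $c$ does not depend on $T$. Put
\[
a_k=E\av{|\tilde x_k|_P^2},\qquad b_k=E|\bar x_k|^2.
\]
Let $\Phi(k,l)$ be the transition matrix of the closed-loop equation for $\bar x$. The component $S\bar x$ evolves autonomously apart from the noise, and every interval of length $T+n$ contains a complete burst. Hence $S\Phi(k,l)=0$ for $k-l\ge T+n$. The component $(I-S)\bar x$ obeys a fixed stable recursion driven by $S\bar x$. Consequently $\sum_{k\ge l}\|\Phi(k,l)\|^2\le e^{c_1T}$, with $c_1$ independent of $l$ and $T$. The $\bar\eta_k$ are martingale differences, so \eqref{noise} gives
\begin{equation}\label{bsum}
\sum_{k<M}b_k\le e^{c_1T}\Big(b_0+\frac cN\sum_{k<M}(1+E\ell_k)\Big).
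\end{equation}

By \eqref{lyap} and \eqref{cov}, there is $\alpha\in(0,1)$ such that $a_{k+1}\le\alpha a_k+c(1+b_k)$ outside the bursts. During a burst, $a_{k+1}\le ca_k+c(1+b_k)$. Any $j$ consecutive steps contain at most $n(j/T+2)$ burst steps. For large $T$, the product of the coefficients of $a_k$ over these steps is therefore at most $c\alpha^{j/2}$. Hence
\begin{equation}\label{abound}
a_k\le c\alpha^{k/2}a_0+c\sum_{l<k}\alpha^{(k-l)/2}(1+b_l).
\end{equation}
We have $Eg_k\le cb_k$ outside the bursts and $Eg_k\le c(a_k+b_k)$ during them. Thus \eqref{bsum} and \eqref{abound} give \eqref{rcond} with
\begin{equation}\label{rburst}
r=c\Big(\frac1T+\frac{e^{c_1T}}N\Big).
\end{equation}
For a fixed large $T$ and all large $N$, Lemma~\ref{lem:cost} gives $J_N\le J_\infty+1$. This proves 3).

If the additive noise is removed, the summands $1$ in \eqref{bsum} and \eqref{abound} disappear. Since $E\ell_k\le c(a_k+b_k)$, these two inequalities then prove Remark~\ref{rem:nonoise}.
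\end{proof}

\section{Proof of Lemma \ref{lem:two}}

\begin{proof}
We work conditionally on $\cF_t$. Put $y^i_l=h_l+f_lw^i_l+v^i_l$, so that
\[
x^i_{l+1}=Ax^i_l+Bu^i_l+(Cx^i_l+Du^i_l)w^i_l+y^i_l.
\]
Call $(w^i_l,y^i_l)_{t\le l<k}$ the \emph{record} of agent $i$. The strategy is decentralized, so the states and controls of agent $i$ are causal functions of its record, and $\psi^i$ is a function of the record. These functions are the same in both copies. Exchanging the two records of agent $i$ therefore changes the sign of $\delta\psi^i$. It leaves unchanged the other $\delta\psi^j$, and also
\[
h^0_l=\tfrac12(h^+_l+h^-_l),\qquad f^0_l=\tfrac12(f^+_l+f^-_l).
\]

Define
\[
b^{i,\pm}_l=\pm\tfrac12(\delta h_l+\delta f_lw^{i,\pm}_l),\qquad
Z=\sum_{l=t}^{k-1}\sum_{i,\pm}(b^{i,\pm}_l)'W^{-1}v^{i,\pm}_l.
\]
Then $y^{i,\pm}_l=h^0_l+f^0_lw^{i,\pm}_l+b^{i,\pm}_l+v^{i,\pm}_l$ and $\sum_{l,i,\pm}|b^{i,\pm}_l|^2_{W^{-1}}=NI_k/2$. The Gaussian noises at time $l$ are independent of the past and of the $w$'s at time $l$. Successive conditioning gives
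\begin{equation}\label{expm}
E\exp(\mu Z-\mu^2NI_k/4)=1\qquad\text{for every real }\mu.
\end{equation}

Let $\mathbb Q$ be the probability with density $\exp(-Z-NI_k/4)$, and let $\phi_W$ be the density of $v^i_l$. Under $\mathbb Q$, the array of all $2N$ records has density
\[
\prod_{l,i,\pm}\phi_W\big(y^{i,\pm}_l-h^0_l-f^0_lw^{i,\pm}_l\big)
\]
with respect to the law of the $w$'s times Lebesgue measure. In other words, the two copies are merged into one population. This density is invariant under each exchange described above. Hence, under $\mathbb Q$, the family $(\delta\psi^i)_i$ has the same law as $(s_i\delta\psi^i)_i$, where the $s_i$ are uniform signs independent of each other and of the records.

Let $a_i$ be fixed vectors with $\sum_i|a_i|^2=1$, let $G$ be a standard Gaussian vector, and let $0<\alpha<1$. Then
\[
E\exp\Big(\frac\alpha2\Big|\sum_is_ia_i\Big|^2\Big)
=E\prod_i\cosh(\sqrt\alpha\,G'a_i)
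\le\det\Big(I-\alpha\sum_ia_ia_i'\Big)^{-1/2}\le(1-\alpha)^{-1/2}.
\]
Put $\Lambda=N|\delta\bar\psi|^2/\av{|\delta\psi|^2}$, with $0/0=0$. Choose $\mu>0$ with $(1+\mu)^2=1+\varepsilon$, and take $\alpha=1/(1+\mu)$. Applying the last bound under $\mathbb Q$ gives
\begin{equation}\label{expl}
E\exp\Big(\frac{\Lambda}{2(1+\mu)}-Z-\frac{NI_k}4\Big)\le(1+1/\mu)^{1/2}.
\end{equation}
Combine \eqref{expl} and \eqref{expm} by H\"older's inequality, with weights $\mu/(1+\mu)$ and $1/(1+\mu)$. The terms in $Z$ cancel, and we obtain
\[
E\exp\Big(\frac{\mu}{4(1+\varepsilon)}\big[2\Lambda-(1+\varepsilon)NI_k\big]\Big)\le(1+1/\mu)^{1/2}.
\]
Let $\zeta$ be the positive part of the square bracket. Its mean is bounded in terms of $\varepsilon$ alone, and $2\Lambda\le(1+\varepsilon)NI_k+\zeta$ is \eqref{two}.
\end{proof}

\section{Proof of Theorem \ref{thm:rate}}

\begin{proof}
``Upper bounds for $\rho\ne1$'': If $\rho<1$, take $e^i_k=0$. Then \eqref{split} and \eqref{noise} give \eqref{rcond} with $r=c/N$. Lemma~\ref{lem:cost} and \eqref{central} prove 1). If $\rho>1$, take $T=\lfloor(\log N)/(2c_1)\rfloor$ in \eqref{rburst}. Then $r\le c/\log N$, and Lemma~\ref{lem:cost} gives the upper bound in 3).

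\smallskip
``Upper bound for $\rho=1$'': We first construct a small dynamic perturbation $\Delta$ that stabilizes $F$, and then realize it through $\hat B$. We write $\|\cdot\|_2$ and $\|\cdot\|_\infty$ for the $H_2$ and $H_\infty$ norms of transfer functions in the variable $z$.

For $1\le j\le d$ and $\mu>0$, let
\[
q_j(s)=\frac{(s+1)^j-s^j}{(1+\mu s)^j}.
\]
The numerator of $s^j+q_j(s)$ is $s^j(1+\mu s)^j+(s+1)^j-s^j$, of degree $2j$. As $\mu\to0$, $j$ of its roots tend to $-1$. Replacing $s$ by $s/\mu$ shows that the other $j$ roots are $(-1+o(1))/\mu$. Fix $\mu$ so small that, for every $j\le d$, all roots have negative real part.

Put $\varepsilon=N^{-1/4}$ and $\varepsilon_j=\varepsilon^{1/j}$. Define $\Delta(z)$ blockwise in a fixed Jordan basis of $F$, with ones above the diagonal of each block. On stable blocks let $\Delta=0$. On a block of size $j$ with eigenvalue $\lambda$, $|\lambda|=1$, let the only nonzero entry of $\Delta$ be in position $(j,1)$ and equal to
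\[
\lambda^j\varepsilon\,q_j(s),\qquad s=\frac{z-\lambda}{\lambda\varepsilon_j}.
\]
Choosing the Jordan basis closed under conjugation makes the coefficients of $\Delta$ real. The corresponding block of $zI-F+\Delta$ has determinant $\lambda^j\varepsilon(s^j+q_j(s))$.

The condition $|z|<1$ means $|1+\varepsilon_js|<1$, and these discs increase to the open left half-plane as $N\to\infty$. For large $N$ and all $|z|\ge1$, we therefore have
\[
|q_j(s)|\le\frac c{1+|s|},\qquad
\varepsilon|s^j+q_j(s)|\ge\frac1c\,(\varepsilon_j+|z-\lambda|)^j.
\]
Thus $\Delta$ and $(zI-F+\Delta)^{-1}$ are stable. The cofactors of each block are bounded on the unit circle, uniformly in $N$. Integration over the circle shows that the block contributes at most $c\varepsilon^2\varepsilon_j$ and $c\varepsilon_j^{1-2j}=c\varepsilon^{-2}\varepsilon_j$ to their respective squared $H_2$ norms. Hence
\begin{equation}\label{norms}
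\|\Delta\|_\infty\le c\varepsilon,\qquad
\|\Delta\|_2^2\le c\varepsilon^{2+1/d},\qquad
\|(zI-F+\Delta)^{-1}\|_2^2\le c\varepsilon^{-2+1/d}.
\end{equation}

Let $X=(zI-F_c)^{-1}$. Each agent applies the following filter, started from rest:
\begin{equation}\label{filter}
u^i=Kx^i+\cL x^i,\qquad \cL=\bar KX\Delta(I+X\Delta)^{-1}.
\end{equation}
For large $N$ we have $\|X\Delta\|_\infty\le1/2$. Thus $\cL$ is causal and stable, and it obeys the same two bounds as $\Delta$ in \eqref{norms}. Since $(zI-F-\hat B\bar K)X=I$,
\[
(zI-F-\hat B\cL)^{-1}=(I+X\Delta)(zI-F+\Delta)^{-1}.
\]
By \eqref{split}, the transfer functions from $\bar\eta$ to $\bar x$ and to $\bar e$ therefore have squared $H_2$ norms at most $c\varepsilon^{-2+1/d}$.

The transfer function from $\tilde\eta^i$ to $\tilde e^i$ is $\cL(zI-A-BK-B\cL)^{-1}$. Since $A+BK$ is stable and $\|\cL\|_\infty$ is small, it is stable with squared $H_2$ norm at most $c\varepsilon^{2+1/d}$. The noises are martingale differences, and the initial states contribute square summable terms. Hence \eqref{noise} gives \eqref{rcond} with
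\[
r=c\big(\varepsilon^{2+1/d}+\varepsilon^{-2+1/d}/N\big)=2cN^{-\frac12-\frac1{4d}}.
\]
Lemma~\ref{lem:cost} gives the upper bound in 2).

\smallskip
``Preparation for the lower bounds'': Take a decentralized strategy with $J_N\le J_\infty+1$, and put $\Gamma=\cA(g)+1/N$. By Lemma~\ref{lem:cost},
\begin{equation}\label{gamma}
\Gamma\le J_N-J_\infty+c/N.
\end{equation}
Choose the branching time $t$ of the two copies uniformly in $\{0,\dots,M-1\}$, independently of everything else. Reset the clock so that the branching occurs at time $0$. If $M$ is large enough, depending on $N$ and the strategy, Lemma~\ref{lem:cost} gives for both copies and all $0\le k\le N$
\begin{equation}\label{stat}
E\ell_k\le c,\qquad Eg_k\le\Gamma,\qquad E\big(\av{|e_k|^2}+|\bar x_k|^2\big)\le c\Gamma.
\end{equation}
Lemma~\ref{lem:two} remains valid, by conditioning on $t$.

Put $\xi_k=\delta\bar x_k$, $\nu_k=\delta\bar e_k$ and $\omega_k=\delta\bar\eta_k$. Then, on this time range,
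\begin{equation}\label{diff}
\xi_{k+1}=F\xi_k+\hat B\nu_k+\omega_k,\qquad\xi_0=0,\qquad E|\omega_k|^2\le c/N.
\end{equation}
Let $T=o(N)$. By Chebyshev's inequality, with probability tending to one we have $\av{(w_l^\pm)^2}\le\sigma^2+1$ for all $l<T$. On this event
\begin{equation}\label{Ibound}
I_k\le c\sum_{l<k}(|\xi_l|^2+|\nu_l|^2),\qquad k\le T.
\end{equation}

We also need a lower bound on the noise. Let $Y=\sum_{l<T}G_l\omega_l$, with deterministic matrices $G_l$ that are not all zero. Put $Y_v=\sum_{l<T}G_l\delta\bar v_l$ and $\varsigma^2=E|Y_v|^2$. Since $W>0$, we have $\varsigma^2\asymp N^{-1}\sum_l\tr(G_lG_l')$. Orthogonality of the noises and \eqref{diff} give $E[Y'Y_v]=\varsigma^2$ and $E|Y|^2\le c\varsigma^2$. As $Y_v$ is Gaussian, $E|Y_v|^4\le3\varsigma^4$. Splitting $E[Y'Y_v]$ according to the size of $Y$ and using H\"older's inequality, we get
\[
\varsigma^2\le\tfrac12\varsigma^2+c\varsigma^2\Pr(|Y|>\varsigma/2)^{1/4}.
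\]
Therefore
\begin{equation}\label{anti}
\Pr(|Y|>\varsigma/2)\ge1/c.
\end{equation}

\smallskip
``Lower bound for $\rho=1$'': Let $T=\lceil N^{1/(4d)}\rceil$. If the bound fails, then by \eqref{gamma} there are strategies with $\Gamma=o(T^{-2d-1})$ along a sequence $N\to\infty$. Let $\|\cdot\|$ be the $\ell^2$ norm on $0\le k<T$. By \eqref{stat} and \eqref{Ibound}, each of
\[
\|\xi\|^2,\qquad \sum_{k<T}\av{|\delta e_k|^2},\qquad I_T
\]
is $o_P(T^{-2d})$. Apply Lemma~\ref{lem:two} to $\psi^i=(e^i_0,\dots,e^i_{T-1})$. Since $1/N\asymp T^{-4d}$, it gives $\|\nu\|^2=o_P(T^{-4d})$.

Let $Y=(\sum_{l<k}F^{k-1-l}\omega_l)_{k<T}$ be the response of \eqref{diff} to the noise alone. The norm of $F^j$ is comparable to $(1+j)^{d-1}$. Young's convolution inequality gives
\[
\|Y\|\le\|\xi\|+cT^d\|\nu\|=o_P(T^{-d}).
\]
For this $Y$, however, $\varsigma^2\asymp T^{2d}/N\asymp T^{-2d}$. This contradicts \eqref{anti}.

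\smallskip
``Lower bound for $\rho>1$'': If the bound fails, there are strategies with $\Gamma=o(1/\log N)$ along a sequence $N\to\infty$. Fix $\beta\in(1,\rho)$ that is not the modulus of an eigenvalue of $F$. Put
\[
T=\Big\lceil\frac{\log N}{2\log\beta}\Big\rceil,\qquad
\|a\|_\beta^2=\sum_{k<T}\beta^{-2k}|a_k|^2.
\]
By \eqref{stat} and \eqref{diff},
\[
\sum_{k<T}\av{|\delta e_k|^2}=o_P(1),\qquad
\beta^{-T}|\xi_T|=o_P(N^{-1/2}),\qquad
\|\omega\|_\beta=O_P(N^{-1/2}).
\]
For each $k<T$, apply Lemma~\ref{lem:two} to $\psi^i=e^i_k$, and call the resulting variable $\zeta_k$. Multiply by $\beta^{-2k}$ and sum. The mean of $\sum_k\beta^{-2k}\zeta_k$ is bounded, so \eqref{Ibound} and $\beta>1$ give
\begin{equation}\label{smallgain}
\|\nu\|_\beta^2\le o_P(1)\big(\|\xi\|_\beta^2+\|\nu\|_\beta^2+1/N\big).
\end{equation}

The matrix $F/\beta$ has no eigenvalue on the unit circle. In the equation for $\beta^{-k}\xi_k$, solve the stable part forward from time $0$ and the unstable part backward from time $T$. Young's inequality gives
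\[
\|\xi\|_\beta\le c\big(\|\nu\|_\beta+\|\omega\|_\beta+\beta^{-T}|\xi_T|\big).
\]
Inserting this in \eqref{smallgain} yields $\|\nu\|_\beta=o_P(N^{-1/2})$.

Let $\varphi F=\lambda\varphi$ with $\varphi\ne0$ and $|\lambda|=\rho$. By \eqref{diff}, the Cauchy--Schwarz inequality and $\beta<\rho$,
\[
Y:=\sum_{k<T}\lambda^{-k-1}\varphi\omega_k
=\lambda^{-T}\varphi\xi_T-\sum_{k<T}\lambda^{-k-1}\varphi\hat B\nu_k=o_P(N^{-1/2}).
\]
Regarded as a vector in $\mathbb R^2$, this $Y$ has $\varsigma^2\asymp1/N$. This contradicts \eqref{anti} and completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:const}}

Let $\varphi$ be the real left eigenvector for $\lambda$ with $\varphi p=1$, so that $S=p\varphi$. Since $(F,\hat B)$ is stabilizable, $\varphi\hat B\ne0$ and $p$ lies in the reachable subspace. Every design stays in this subspace. Any of its states can be steered to zero in $n$ steps, with inputs linear in that state. In particular $\kappa<\infty$.

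The following lemma shows that an energy below $\kappa$ cannot change the rate of growth.

\begin{lemma}\label{lem:growth}
For each $\kappa_1<\kappa$ there is $c$ such that, for every design and every $k\ge1$ with $\cE_k\le\kappa_1$,
\[
I^\circ_k\le c|\varphi\xi^\circ_k|^2,\qquad
\big|\log|\varphi\xi^\circ_k|-k\log\rho\big|\le c\sqrt k.
\]
\end{lemma}
\begin{proof}
Put $X_l=|\varphi\xi^\circ_l|$ and fix $1\le l\le k$. Modify the design from time $l$ on as follows. One input of size at most $cX_l$ makes $\varphi\xi^\circ_{l+1}=0$. With zero input the state then tends to zero. After a long wait it can be steered exactly to zero with arbitrarily small energy, because $I^\circ$ is nondecreasing. Therefore $\kappa\le\kappa_1+cX_l^2/I^\circ_l$, which gives $I^\circ_l\le cX_l^2$.

For $1\le l<k$, let $a_l=|\nu^\circ_l|_{\Upsilon_1}/\sqrt{I^\circ_l}$. Since $I^\circ_l\le I^\circ_{l+1}$,
\[
|X_{l+1}-\rho X_l|\le ca_l\sqrt{I^\circ_l}\le ca_l\min(X_{l+1},\rho X_l).
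\]
Thus $|\log X_{l+1}-\log(\rho X_l)|\le ca_l$. Now sum over $l$, using $X_1=\rho$ and $\sum_la_l\le\sqrt{k\kappa_1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:const}]
``Upper bound'': Fix a design with $\xi^\circ_\tau=0$. Constants in this part may depend on it. At time $l+1$, agent $i$ knows
\[
y^i_l=x^i_{l+1}-Ax^i_l-Bu^i_l=H\bar x_l+\bar B\bar e_l+v^i_l.
\]
For a period $T>\tau$ and $j\ge0$, set
\begin{equation}\label{optstrat}
e^i_{jT+k}=\frac{\nu^\circ_k}{I^\circ_k}\sum_{l<k}(h^\circ_l)'W^{-1}y^i_{jT+l}\qquad(1\le k<\tau),
\end{equation}
and $e^i=0$ at all other times. Since $\tilde y^i=\tilde v^i$, the sum of $E\av{|\tilde e_k|^2_{\Upsilon_1}}$ over one period is at most $\cE_\tau$.

Averaging \eqref{optstrat} over the agents shows that $\bar x_{jT+\tau}$ equals $\Psi\bar x_{jT}$ plus a noise term of second moment $O(1/N)$. The matrix $\Psi$ does not depend on $T$ or $N$. Without noise and with $\bar x_{jT}=p$, induction gives $\bar y_{jT+l}=h^\circ_l$ and $\bar e_{jT+k}=\nu^\circ_k$. Hence $\Psi p=0$, and $\Psi F^l=\Psi F^l(I-S)$ decays geometrically in $l$.

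The sequence $(\bar x_{jT+\tau})_j$ thus obeys a recursion with matrix $\Psi F^{T-\tau}$, of norm at most $1/2$ for large $T$. Its noise has second moment $O(1/N)$ uniformly in $T$. It follows that $\limsup_jE|\bar x_{jT+\tau}|^2\le c/N$, and hence
\[
\limsup_{k\to\infty}E(|\bar x_k|^2+|\bar e_k|^2)\le c\rho^{2T}/N.
\]
With $T=\lfloor(1-\varepsilon)T_*\rfloor$ and $0<\varepsilon<1$, we obtain $\cA(g)\le\cE_\tau/T+cN^{-\varepsilon}$. The two parts of Lemma~\ref{lem:cost} give
\[
\limsup_{N\to\infty}\,(J_N-J_\infty)T_*\le\frac{\cE_\tau}{1-\varepsilon}.
\]
Taking the infimum over designs and $\varepsilon$ proves the upper bound, with periodic linear strategies. Together with Theorem~\ref{thm:rate}, it shows that $\kappa>0$.

\smallskip
``Lower bound'': Take decentralized strategies with $J_N\le\Jd+1/N$, and use the two copies of \eqref{gamma}--\eqref{diff}. Then $\Gamma=O(1/\log N)$. Under Assumption~\ref{as:one},
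\[
\omega_k=\delta\bar v_k,\qquad\delta h_k=H\xi_k+\bar B\nu_k,\qquad I_k=\sum_{l<k}|\delta h_l|^2_{W^{-1}}.
\]
Put
\[
T_0=\lceil T_*^{1/3}\rceil,\quad T_1=\lfloor T_*-T_*^{2/3}\rfloor,\quad T_2=\lceil T_*+T_*^{2/3}\rceil,\quad
s_k^2=\tfrac12\av{|\delta\tilde e_k|^2_{\Upsilon_1}}.
\]
Given their common past, the copies are independent and identically distributed. Hence $Es_k^2\le Eg_k\le\Gamma$. Fix $0<\kappa_0<\kappa_1<\kappa$. We will show that the event
\[
\mathcal B=\Big\{\sum_{k<T_2}s_k^2\le\kappa_0\Big\}
\]
has probability tending to zero. This gives $\liminf T_2\Gamma\ge\kappa_0$, and the theorem then follows from \eqref{gamma}.

Choose $\varepsilon\in(0,1/2)$ with $\kappa_0(1+2\varepsilon)/(1-\varepsilon)<\kappa_1$. Lemma~\ref{lem:two} with $\psi^i=\Upsilon_1^{1/2}e^i_k$ gives
\begin{equation}\label{sharp}
|\nu_k|^2_{\Upsilon_1}\le\big(s_k^2+\tfrac12|\nu_k|^2_{\Upsilon_1}\big)\big((1+\varepsilon)I_k+\zeta_k/N\big),\qquad E\zeta_k\le c.
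\end{equation}

\emph{Step 1: the difference initially grows freely.} Let
\[
\Xi=\sum_{k<T_0}\rho^{-k}|\nu_k|,\qquad
\Omega=\sum_{k<T_0}\rho^{-k}\big(|\omega_k|+\sqrt{\zeta_k/N}\big)=O_P(N^{-1/2}).
\]
Since $\|F^k\|\le c\rho^k$, equation \eqref{diff} gives $\sqrt{I_k}\le c\rho^k(\Xi+\Omega)$ for $k\le T_0$. Taking square roots in \eqref{sharp} and summing, we find
\[
\Xi\le c(\Xi+\Omega)\sum_{k<T_0}\av{|\delta e_k|^2}^{1/2}.
\]
By \eqref{stat}, the last sum has mean at most $cT_0\sqrt\Gamma\to0$. Hence $\Xi=o_P(N^{-1/2})$, and
\[
\theta:=\lambda^{-T_0}\varphi\xi_{T_0}=\sum_{k<T_0}\lambda^{-k-1}\varphi\omega_k+o_P(N^{-1/2}).
\]
Thus $\sqrt N\theta$ converges in law to a nondegenerate Gaussian variable. In particular, we may discard the event $\theta=0$.

\emph{Step 2: the difference is close to a design.} Define
\[
\chi_k=\xi_k-\theta\lambda^kp\quad(k\le T_0),\qquad
\chi_{k+1}=F_c\chi_k+\omega_k\quad(k\ge T_0).
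\]
Set $\xi^\circ_k=(\xi_k-\chi_k)/\theta$. Set $\nu^\circ_k=0$ for $k<T_0$ and $\nu^\circ_k=(\nu_k-\bar K\chi_k)/\theta$ for $k\ge T_0$. By \eqref{diff}, this is a design for each outcome.

Let $\|\cdot\|$ be the $\ell^2$ norm on $0\le k\le T_2$, and put $\varpi=|\theta|\rho^{T_0}$. Up to time $T_0$, the sequence $\chi$ obeys the recursion in \eqref{diff}, with $(I-S)\chi_0=0$ and $S\chi_{T_0}=0$. Solve its stable part forward and its unstable part backward, and use the stability of $F_c$ after time $T_0$. This gives
\[
\|\chi\|\le c(\rho^{T_0}\Xi+\|\omega\|)=o_P(\varpi).
\]
Here we used $\|\omega\|=O_P(\sqrt{T_2/N})$ and $\sqrt{T_2}=o(\rho^{T_0})$. It follows that $\|\nu-\theta\nu^\circ\|$ and $\|\delta h-\theta h^\circ\|$ are also $o_P(\varpi)$. On the other hand, $|\theta|\sqrt{I^\circ_k}\ge\varpi/c$ for $k\ge T_0$, because $Hp\ne0$. By the triangle inequality, uniformly in $T_0\le k\le T_2$,
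\begin{equation}\label{compare}
I_k=(1+o_P(1))\theta^2I^\circ_k,\qquad
\cE_k^{1/2}\le(1+o_P(1))\Big(\sum_{l=T_0}^{k-1}\frac{|\nu_l|^2_{\Upsilon_1}}{I_l}\Big)^{1/2}+o_P(1).
\end{equation}

\emph{Step 3: on $\mathcal B$ the difference becomes too large.} In this step we discard events whose probabilities tend to zero. We have $\max_{k<T_2}\zeta_k/N=O_P(T_2/N)=o_P(\varpi^2)$. We may therefore assume that $\zeta_k/N\le\varepsilon I_k$ for $T_0\le k<T_2$.

Let $k_*$ be the first $k\in[T_0,T_2]$ with $I_k>\varepsilon$, or $T_2$ if there is none. For $T_0\le k<k_*$, inequality \eqref{sharp} gives
\[
\frac{|\nu_k|^2_{\Upsilon_1}}{I_k}\le\frac{1+2\varepsilon}{1-\varepsilon}\,s_k^2.
\]
By \eqref{compare}, on $\mathcal B$ we have $\cE_{k_*}\le\kappa_1$. Lemma~\ref{lem:growth} therefore applies up to time $k_*$. Since $\rho^{2T_*}=N$, it gives, for $k=\min(k_*,T_1)$,
\[
I_k\le c\theta^2\rho^{2T_1}e^{c\sqrt{T_1}}\le cN\theta^2\rho^{-2T_*^{2/3}}e^{c\sqrt{T_*}}=o_P(1).
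\]
Hence $k_*>T_1$ and $I_{T_1}\le\varepsilon/2$ on $\mathcal B$. By \eqref{stat}, $E(I_{T_2}-I_{T_1})\le c(T_2-T_1)\Gamma\to0$. Thus $k_*=T_2$ on $\mathcal B$, and Lemma~\ref{lem:growth} gives
\[
|\varphi(\xi_{T_2}-\chi_{T_2})|=|\theta\varphi\xi^\circ_{T_2}|\ge\sqrt N|\theta|\,\rho^{T_*^{2/3}}e^{-c\sqrt{T_2}}.
\]
The right side tends to infinity in probability. The left side tends to zero in probability, by \eqref{stat} and Step 2. Therefore $\Pr(\mathcal B)\to0$.
\end{proof}

\section{Proof of Corollary \ref{cor:delay}}

\begin{proof}
Suppose $\tau_N\le(1-\varepsilon)T_*$. Let $e^i_k=\bar KE[\bar x_k\mid\cF_{k-\tau_N}]$ for $k\ge\tau_N$, and $e^i_k=0$ before that time. Then $\tilde e^i_k=0$. For $k\ge\tau_N$, all $\bar e_l$ with $l<k$ are $\cF_{k-\tau_N}$-measurable, so \eqref{split} gives
\[
\bar x_k-E[\bar x_k\mid\cF_{k-\tau_N}]=\sum_{j<\tau_N}F^j\bar\eta_{k-1-j}.
\]
Hence \eqref{rcond} holds with $r=cN^{-1}\sum_{j<\tau_N}\|F^j\|^2=O(N^{-\varepsilon/2})$, and Lemma~\ref{lem:cost} applies.

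Suppose $\tau_N\ge(1+\varepsilon)T_*$. In the last part of Appendix D, choose $\beta$ so close to $\rho$ that $T\le\tau_N$ for large $N$. During the $T$ steps after the branching, the additional information belongs to the common past of the two copies. The proof of Lemma~\ref{lem:two} therefore applies on this window, and the proof of the lower bound is unchanged. The upper bound follows from Theorem~\ref{thm:rate}.
\end{proof}

\end{document}
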